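\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Gaussian deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal error in the Gaussian approximation to the solution of $F*G=\delta$ on $\Z^d$, $d>2$, for signed symmetric kernels with $|F(x)|\lesssim |x|^{-(d+2+\rho)}$ and an infrared bound. For every $\rho>0$ the error is $O(|x|^{-(d-2+\rho\wedge2)})$, with an unavoidable logarithm at $\rho=2$ and with extra decay beyond the correlation length. This proves a conjecture of Liu and Slade and settles its endpoint. More generally, under only a second moment assumption, the error obeys the same regular decay bounds as the first term of its perturbation series, and conversely. The method also gives a necessary and sufficient condition for a random walk Green function to have Gaussian asymptotics, and higher-order expansions for critical two-point functions in high dimensions.
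\end{abstract}

\section{Sharp Gaussian deconvolution}

\subsection{Introduction}

Above the upper critical dimension, the lace expansion represents the two-point function of self-avoiding walk, percolation and related models as the solution of a convolution equation. The kernel $F$ in this equation resembles minus the generator of a random walk, but it has no definite sign away from the origin and is only known to decay like $|x|^{-(d+2+\rho)}$ for some $\rho>0$. A deconvolution theorem converts this information into $|x|^{-(d-2)}$ decay of the solution $G$.

Hara, van der Hofstad and Slade \cite{HHS03} obtained a relative error $O(|x|^{-s})$, for any $s<\rho\wedge2$, in the perturbative setting of spread-out models. Hara's Gaussian Lemma \cite[Theorem~1.4]{Hara08} treats general critical kernels and has $s=(\rho\wedge2)/d$, under the additional hypothesis $\sum_x|x|^{2+\rho}|F(x)|<\infty$. Under the same hypothesis Hara announced $s=\rho\wedge2$, but to our knowledge the proof has not appeared. Liu and Slade \cite[Theorem~1.2]{LS24a} treated critical and subcritical kernels together. They assumed $\rho>\frac{d-8}2$ and obtained any $s<\rho\wedge2\wedge(\rho-\frac{d-8}2)$. They conjectured that every $\rho>0$ and every $s<\rho\wedge 2$ are admissible. Their method has since been adapted to spread-out models \cite{LS24b} and to $\R^d$ \cite{LiuRd}.

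We prove the conjecture, find the exact endpoint behaviour, and continue the expansion to higher order. We then consider the underlying question of which kernels produce Gaussian decay at all. For a random walk with mean zero, finite variance is enough when $d=3$ but not when $d\ge4$, where various sufficient conditions are known; see \cite{Uchi98} and the discussion of work of Lawler in \cite[Section~1.2.2]{Hara08}. We give a condition that is both necessary and sufficient. It is analogous to the criterion of Caravenna and Doney \cite{CD19} for the one-dimensional strong renewal theorem.

Our starting point is the factorisation of $G$ used by Bolthausen, van der Hofstad and Kozma \cite{BHK18}, who invert one factor in a Banach algebra by means of a small parameter. We use a different algebra, defined by the decay of the potential of a function, and prove a Wiener lemma for it. No small parameter is needed.

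\medskip\noindent
{\bf Notation:} Throughout, $d>2$. Maximum and minimum are denoted by $\vee$ and $\wedge$, and $\jb x=|x|\vee1$. The relation $\lesssim$ is an inequality up to a constant, and $\asymp$ is its two-sided version. For a function $v$ on $\Z^d$, let
\[
v^*(r)=\sup_{|x|\ge r}|v(x)|,\qquad \hat v(k)=\sum_xv(x)e^{ik\cdot x}\quad(k\in\T^d=(-\pi,\pi]^d).
\]
The \emph{moments of order $j$} of $v$ are the sums $\sum_xx^\alpha v(x)$ with $|\alpha|=j$. We call $v$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. The Kronecker delta at $y$ is $\delta_y$, and $\delta=\delta_0$. We fix a smooth radial function $\varphi:\R^d\to[0,1]$ with $\varphi=1$ on $\{|z|\le1\}$ and $\varphi=0$ on $\{|z|\ge2\}$.

\subsection{Gaussian deconvolution theorems}

\begin{assumption}\label{ass}
The function $F:\Z^d\to\R$ satisfies $\sum_x|x|^2|F(x)|<\infty$ and $\sum_xxF(x)=0$, and there are $m\ge0$ and $K_2>0$ such that
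\begin{equation}\label{IR}
\hat F(0)=m^2,\qquad \Re\hat F(k)-\hat F(0)\ge K_2|k|^2\quad(k\in\T^d).
\end{equation}
\end{assumption}

The inequality in \eqref{IR} is the \emph{infrared bound}, and $m=0$ is the \emph{critical} case. The \emph{Green function} of $F$ is
\begin{equation}\label{G}
G(x)=\int_{\T^d}\frac{e^{-ik\cdot x}}{\hat F(k)}\frac{dk}{(2\pi)^d}.
\end{equation}
It is bounded and solves $F*G=\delta$. Let $D(x)=\frac1{2d}\one_{|x|=1}$, and let $C_\mu$ be the Green function of $\delta-\mu D$. For symmetric $F$ we follow \cite{HHS03,LS24a} and set
\[
\kappa=-\sum_x|x|^2F(x)\ge2dK_2,\qquad \lambda=\frac1{m^2+\kappa},\qquad \mu=\lambda\kappa .
\]
Then $\lambda C_\mu$ is the Green function of
\begin{equation}\label{Ann}
A=m^2\delta+\kappa(\delta-D),
\end{equation}
and the moments of $A$ and $F$ agree up to order two.

Our first theorem concerns kernels which obey
\begin{equation}\label{decay}
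|F(x)|\le K_1\jb x^{-(d+2+\rho)}.
\end{equation}
For $r\ge1$ and even $n\ge2$, define
\begin{equation}\label{wdef}
w_{\rho,n}(r)=\frac{1+\one_{\rho=n}\log r}{r^{d-2+\rho\wedge n}\,(1+mr)^4}.
\end{equation}

\begin{theorem}[Optimal error]\label{thm:sharp}
Let $\rho>0$.

\emph{(i)} If $F$ is symmetric and satisfies Assumption~\ref{ass} and \eqref{decay}, then
\begin{equation}\label{main}
|G(x)-\lambda C_\mu(x)|\lesssim w_{\rho,2}(\jb x)\qquad(x\in\Z^d),
\end{equation}
with a constant depending only on $d,K_1,K_2,\rho$. If $\rho=2$ and $\sum_x|x|^4|F(x)|<\infty$, the logarithm can be omitted, and the constant then depends also on this sum.

\emph{(ii)} There is a critical kernel $F_0$ satisfying the hypotheses of \eqref{main} for which
\begin{equation}\label{lower}
(G-\lambda C_\mu)^*(r)\asymp w_{\rho,2}(r)\qquad(r\ge1).
\end{equation}
If $\rho<2$, then \eqref{lower} holds for $F=F_0+m^2\delta$, uniformly in $m\in[0,1]$.
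\end{theorem}

Part (i) contains the conjecture of \cite{LS24a} and the estimate announced in \cite[(1.39)]{Hara08}. Part (ii) shows that the exponent $\rho\wedge2$ cannot be improved, and that under \eqref{decay} alone it is not attained at $\rho=2$. The factor $(1+mr)^{-4}$ is absent from \cite{LS24a}. A similar factor occurs for long-range random walks \cite{LiuLR}.

The next theorem identifies the size of the error for each individual kernel, without any pointwise hypothesis. A \emph{gauge} is a nonincreasing function $w:[1,\infty)\to(0,\infty)$ with $w(r)\le K_ww(2r)$ for some constant $K_w$. We write
\[
[v]_w=\sup_x\frac{|v(x)|}{w(\jb x)},
\]
and we write $v=O(w)$ if $[v]_w<\infty$, and $v=o(w)$ if $v(x)/w(\jb x)\to0$ as $|x|\to\infty$.

\begin{theorem}[Linearisation]\label{thm:lin}
Let $F$ be symmetric and satisfy Assumption~\ref{ass}. With $A$ as in \eqref{Ann}, let
\begin{equation}\label{u}
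u(x)=\int_{\T^d}\frac{\hat A(k)-\hat F(k)}{\hat A(k)^2}\,e^{-ik\cdot x}\frac{dk}{(2\pi)^d}.
\end{equation}
Then, for every gauge $w$,
\[
G-\lambda C_\mu=O(w)\iff u=O(w),\qquad\qquad G-\lambda C_\mu=o(w)\iff u=o(w).
\]
\end{theorem}

In particular, a critical symmetric kernel has $G\sim\lambda C_1$ if and only if $u(x)=o(|x|^{2-d})$. We now give an explicit criterion which needs no symmetry. Let $\Lambda_{ij}=-\sum_xx_ix_jF(x)$. This matrix is positive definite by \eqref{IR}. Let
\[
\Phi(x)=\frac{a_d}{d\sqrt{\det\Lambda}}\,(x\cdot\Lambda^{-1}x)^{-(d-2)/2},\qquad a_d=\frac{d\,\Gamma(\frac{d-2}2)}{2\pi^{d/2}},
\]
which is the inverse Fourier transform on $\R^d$ of $2/(k\cdot\Lambda k)$. For $|x|\ge2$, define
\begin{equation}\label{V}
V(x)=\sum_{|z|\le|x|/2}W_{|x|}(z)\,|F(x-z)|,\qquad W_r(z)=\int_{\jb z}^rs^{3-d}\,ds .
\end{equation}
For $|z|\le r/2$, the weight $W_r(z)$ has order $r$ if $d=3$, order $\log(r/\jb z)$ if $d=4$, and order $\jb z^{4-d}$ if $d\ge5$.

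\begin{theorem}[Criterion for Gaussian decay]\label{thm:crit}
Let $F$ satisfy Assumption~\ref{ass} with $m=0$. Then, as $|x|\to\infty$,
\[
V(x)=o(|x|^{2-d})\implies G(x)\sim\Phi(x),\qquad
V(x)=O(|x|^{2-d})\implies G(x)=O(|x|^{2-d}).
\]
If $F\le0$ outside a finite set, or $F\ge0$ outside a finite set, then both implications are equivalences.
\end{theorem}

\begin{corollary}\label{cor:rw}
Let $J$ be a probability distribution whose support generates the group $\Z^d$, and let $F=\delta-J$. The Green function $\sum_{j\ge0}J^{*j}(x)$ is asymptotic to $(x\cdot Qx)^{-(d-2)/2}$ for some positive definite matrix $Q$ if and only if $J$ has finite variance and mean zero, and $V(x)=o(|x|^{2-d})$.
\end{corollary}

The sufficient conditions discussed in \cite[Section~1.2.2]{Hara08} are special cases of Theorem~\ref{thm:crit}. To see this, note that $\sum_{|y|\ge r}|F(y)|=o(r^{-2})$, so $V(x)=o(|x|^{2-d})$ is automatic for $d=3$. For $d=4$ it follows from Lawler's condition $\sum_{|y|\ge r}|F(y)|=o(1/(r^2\log r))$. It also follows from Hara's condition $|F(x)|\lesssim\jb x^{-(d+2)}$: the terms of \eqref{V} with $|z|\le\eta|x|$ contribute $O(\eta^3|x|^{2-d})$, and for fixed $\eta$ the others contribute $o(|x|^{2-d})$. For $d\ge5$, H\"older's inequality shows that it is also enough to have $|x|^{d-2}F(x)\in\ell^p$ for some $1\le p<d/4$, which is the lattice form of one of the hypotheses of \cite{LiuRd}.

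Our last theorem continues the expansion of $G$, and allows the inhomogeneous equation $F*H=g$. For random walks, expansions of this form were obtained under moment conditions in \cite{Uchi98}. Let
\[
P(x)=\sum_{i=1}^dx_i^4-\frac3{d+2}|x|^4,\qquad \tau=-\sum_x(x_1^4-3x_1^2x_2^2)F(x),
\]
where $\tau$ is defined when \eqref{decay} holds with $\rho>2$. The polynomial $P$ is harmonic.

\begin{theorem}[Expansion]\label{thm:exp}
Let $F$ be symmetric and satisfy Assumption~\ref{ass} and \eqref{decay}, with $m=0$ and $\rho>0$. Let $g$ be symmetric with $|g(x)|\lesssim\jb x^{-(d+\rho)}$, and let $H=g*G$. There are smooth functions $U_j$ on the unit sphere such that, as $|x|\to\infty$,
\begin{equation}\label{exp}
H(x)=\sum_{0\le j<\rho/2}\frac{U_j(x/|x|)}{|x|^{d-2+2j}}+O\Big(\frac{1+\one_{\rho\in2\Z}\log|x|}{|x|^{d-2+\rho}}\Big).
\end{equation}
Here $U_0=\hat g(0)a_d/\kappa$ and, if $\rho>2$, $U_1=\dfrac{d^2(d^2-4)\tau}{24\kappa}\,U_0P$.
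\end{theorem}

\subsection{Application to statistical mechanical models}

For the nearest-neighbour models listed below, the critical two-point function is the inverse Fourier transform $H=g*G$ of $\hat g/\hat F$. The functions $F$ and $g$ are symmetric, both are $O(\jb x^{-(d+2+\rho)})$, and $F$ satisfies Assumption~\ref{ass} with $m=0$. This is proved in \cite[Section~1.2]{Hara08}, with the stated ranges of $d$ supplied by \cite{FH17,FH21}:
\[
\rho=\begin{cases}
2(d-4)&\text{(self-avoiding walk, $d\ge5$)}\\
d-6&\text{(percolation, $d\ge11$)}\\
d-10&\text{(lattice trees and lattice animals, $d\ge27$).}
\end{cases}
\]
Theorem~\ref{thm:exp} therefore gives an expansion with $\lceil\rho/2\rceil$ terms. For self-avoiding walk with $d\ge7$, and for the other models in all the listed dimensions, it begins
\[
H(x)=\frac{a_d\,\hat g(0)}{\kappa|x|^{d-2}}\Big(1+\frac{d^2(d^2-4)\tau}{24\kappa}\frac{P(x)}{|x|^6}+O(|x|^{-4})\Big).
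\]
Thus the angular dependence of the first correction is the same for all these models, and only its amplitude varies. We do not prove that $\tau\ne0$. For self-avoiding walk with $d=6$, the formula holds with $O(|x|^{-4}\log|x|)$ in place of $O(|x|^{-4})$. For $d=5$ we obtain $H(x)=a_5\kappa^{-1}|x|^{-3}+O(|x|^{-5}\log|x|)$. This improves the error $O(|x|^{-5+\eps})$ of \cite{LS24a}, but is a logarithm short of the bound announced for this model in \cite{Hara08}.

\section{Proof of Theorems~\ref{thm:sharp}, \ref{thm:lin} and \ref{thm:exp}}

\subsection{Outline of proof}

{\bf Comparison with a reference kernel.} We compare $F$ with a kernel whose Fourier transform is smooth away from the origin.

\begin{definition}
A \emph{reference kernel} is a function $A$ which satisfies Assumption~\ref{ass}, such that $\hat A$ is smooth on $\T^d$ (except possibly at $0$ when $m=0$) and
\begin{equation}\label{symbol}
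|\nabla^\alpha\hat A(k)|\le c_\alpha(m+|k|)^{2-|\alpha|}\qquad\text{for every multi-index }\alpha.
\end{equation}
The \emph{constants of $A$} are $d$, $K_2$, the $c_\alpha$, and an upper bound on $\sum_x\jb x^2|A(x)|$.
\end{definition}

Every finitely supported function satisfying Assumption~\ref{ass} is a reference kernel. Let $S$ be the Green function of a reference kernel $A$. The quotient rule gives $|\nabla^\alpha\hat A^{-j}|\lesssim(m+|k|)^{-2j-|\alpha|}$ for $j=1,2$. By Lemma~\ref{lem:kernel}, $S$ therefore has a smooth extension to $\R^d$ with
\begin{equation}\label{Sbd}
|\nabla^\beta S(z)|\lesssim\jb z^{2-d-|\beta|}.
\end{equation}
In particular, the sum of $|S|$ over any ball of radius $R\gtrsim1$ is $O(R^2)$, so
\begin{equation}\label{ball}
\sum_{|x|\le R}|(S*e)(x)|\lesssim R^2\norm e_1\qquad(e\in\ell^1).
\end{equation}

In this section $F$ satisfies Assumption~\ref{ass}, and $A$ is a reference kernel with the same moments as $F$ up to order two. We set
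\[
E=A-F,\qquad h=S*E,\qquad f=G-S,
\]
and define $u$ by \eqref{u}. That integral converges because $|\hat E(k)|\lesssim|k|^2$.

\medskip\noindent
{\bf Reduction to the linear term.} Formally, $f=S*h+S*h*h+\cdots$, and the first term is $u$. Although $h$ need not be small, $f$ and $u$ obey the same bounds.

\begin{proposition}\label{prop:inv}
Suppose that $h\in\ell^1$ and that $\Re(\hat F/\hat A)\ge c>0$ on $\T^d\setminus\{0\}$. Let $w$ be a gauge for which $a=\sup_{r\ge1}r^4A^*(r/2)/w(r)$ is finite. Then
\begin{equation}\label{two}
[f]_w\lesssim[u]_w+a,\qquad [u]_w\lesssim[f]_w+a .
\end{equation}
The constants depend only on the constants of $A$, on $c$ and $K_w$, and on a compact subset of $\ell^1$ containing $h$. If $r^4A^*(r/2)=o(w(r))$, then $f=o(w)$ if and only if $u=o(w)$.
\end{proposition}

If $F$ and $A$ are symmetric, then $\hat F$ and $\hat A$ are real and of order $m^2+|k|^2$, so the condition on $\hat F/\hat A$ is automatic. The condition on $h$ will come from the next lemma. Recall that a bounded subset of $\ell^1$ has compact closure exactly when its tails are uniformly small.

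\begin{lemma}\label{lem:l1}
Let $0<\eta\le1$. If the moments of $e$ vanish up to order two, then
\[
\sum_{|x|>R}|(S*e)(x)|\lesssim R^{-\eta}\sum_y|y|^{2+\eta}|e(y)|\qquad(R\ge1).
\]
\end{lemma}

\noindent
{\bf Estimate of the linear term.} The value $u(x)$ is controlled by the values of $E$ near $x$ and by a truncated moment of $E$.

\begin{proposition}\label{prop:u}
Suppose that the moments of $E$ converge absolutely and vanish up to order $n\ge2$. Let $p=n+1$. If $E$ is symmetric and $n$ is even, $p=n+2$ is also permitted. Let $r=|x|\ge1$ and $t=m+r^{-1}$. There is a function $B_r$ with $\norm{B_r}_1\lesssim t^{-4}$ such that
\begin{equation}\label{ulocal}
u(x)=\sum_{|z|\le r/2}B_r(z)E(x-z)+O\big(t^{-4}r^{-d}\Mcal(r)\big),\qquad
\Mcal(r)=\sum_y|E(y)|\Big(\frac{|y|^p}{r^p}\wedge\frac{|y|^n}{r^n}\Big).
\end{equation}
If $m=0$ and $r\ge2$, then also $|B_r(z)|\lesssim W_r(z)$ for $|z|\le r/2$. The constants depend only on $n$ and the constants of $A$.
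\end{proposition}

We first deduce the theorems from these three statements, which are proved in Sections~\ref{sec:inv} and~\ref{sec:linear}.

\subsection{Proof of the theorems assuming the three estimates}

\subsubsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Take $A$ as in \eqref{Ann}. Since $A^*(r/2)=0$ for $r>2$, by Proposition~\ref{prop:inv} we need only show that $h\in\ell^1$. For $y\ne0$, let $\sigma_y$ be the uniform probability on the orbit of $y$ under permutations and sign changes, and let
\[
e_y=\sigma_y-\delta+|y|^2(\delta-D).
\]
The moments of $e_y$ vanish up to order two, and $E=-\sum_{y\ne0}F(y)e_y$. By Lemma~\ref{lem:l1} with $\eta=1$, the sum of $|S*e_y|$ over $|x|>|y|$ is $O(|y|^2)$. The sum over $|x|\le|y|$ is also $O(|y|^2)$. For this we apply \eqref{ball} to $\sigma_y-\delta$, and note that $\kappa S*(\delta-D)=\delta-m^2S$ has $\ell^1$ norm at most $2$, because $S=\lambda C_\mu\ge0$. Hence $\norm h_1\lesssim\sum_y|y|^2|F(y)|<\infty$.
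\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
We prove a more general statement. Let $n$ be even with $2\le n<2+\rho$, and let $A$ be a symmetric, finitely supported reference kernel with the same moments as $F$ up to order $n$. We claim that
\begin{equation}\label{gen}
|G(x)-S(x)|\lesssim w_{\rho,n}(\jb x).
\end{equation}
Indeed, $|E(y)|\lesssim\jb y^{-(d+2+\rho)}$. By \eqref{ball} and Lemma~\ref{lem:l1} with $\eta=1\wedge\frac\rho2$, we have $\norm h_1\lesssim1$ and $\sum_{|x|>R}|h(x)|\lesssim R^{-\eta}$. So $h$ lies in a fixed compact subset of $\ell^1$. In Proposition~\ref{prop:u} we take $p=n+2$. The sum over $z$ in \eqref{ulocal} is $O(t^{-4}r^{-(d+2+\rho)})$, and
\[
\Mcal(r)\lesssim\frac1{r^{n+2}}\sum_{|y|\le r}\jb y^{n-d-\rho}+\frac1{r^n}\sum_{|y|>r}|y|^{n-d-2-\rho}\lesssim\frac{1+\one_{\rho=n}\log r}{r^{2+\rho\wedge n}}.
\]
Since $t^{-4}=r^4(1+mr)^{-4}$ and $|u(0)|\lesssim1$, this gives $[u]_w\lesssim1$ for the gauge $w=w_{\rho,n}$. Also $a\lesssim1$, since $A$ has finite support and $m^2\lesssim K_1$. Proposition~\ref{prop:inv} now yields \eqref{gen}.

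For \eqref{main}, take $n=2$ and $A$ as in \eqref{Ann}. All the constants above then depend only on $d,K_1,K_2,\rho$. If $\rho=2$ and $\sum_x|x|^4|F(x)|<\infty$, then $\Mcal(r)\lesssim r^{-4}$, and the same argument applies to the gauge $r^{-d}(1+mr)^{-4}$.
\end{proof}

\subsubsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $e_1=(1,0,\dots,0)$. Since $P(e_1)=\frac{d-1}{d+2}\in(\frac14,1)$, the cone $\{P(y)\ge\frac14|y|^4\}$ has nonempty interior. Define
\[
J(y)=|y|^{-(d+2+\rho)}\,\one\{|y|\ge2,\ P(y)\ge\tfrac14|y|^4\},\qquad F_0=\delta-D+\norm J_1\delta-J.
\]
The kernels $F=F_0+m^2\delta$ satisfy the hypotheses of \eqref{main} uniformly in $m\in[0,1]$. With $A$ as in \eqref{Ann},
\[
E=J-\norm J_1\delta+\Big(\sum_y|y|^2J(y)\Big)(\delta-D).
\]
Since $E=A*A*u$, every finitely supported $\zeta$ satisfies
\begin{equation}\label{dual}
\sum_yE(y)\zeta(y)=\sum_yu(y)\,(A*A*\zeta)(y).
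\end{equation}
Let $w=w_{\rho,2}$. We first show that, for large $r$,
\begin{equation}\label{ulower}
\max_{r\le|y|\le6r}|u(y)|\gtrsim w(r).
\end{equation}

Suppose that $\rho<2$. Take $\zeta(y)=\zeta_0(y/r)$, where $\zeta_0\ge0$ is smooth, is supported in $\{2\le|y|\le5\}$, and equals $1$ on $\{3\le|y|\le4\}$. The left side of \eqref{dual} has order $r^{-2-\rho}$. The function $A*A*\zeta$ is $O((m+r^{-1})^4)$ and is supported in $\{r\le|y|\le6r\}$. This gives \eqref{ulower}, uniformly in $m$.

Suppose that $\rho\ge2$ and $m=0$. Take $\zeta(y)=P(y)\varphi(y/2r)$. As $P$ is a harmonic polynomial of degree four, $(\delta-D)*P$ is constant, and hence $A*A*P=0$. So $A*A*\zeta$ is again supported in $\{r\le|y|\le6r\}$, and it is $O(1)$ because the fourth derivatives of $\zeta$ are. The left side of \eqref{dual} equals
\[
\sum_yJ(y)\big(P(y)\varphi(y/2r)-|y|^2P(e_1)\big).
\]
This has order $\log r$ if $\rho=2$. If $\rho>2$ it has a positive limit, because $P(y)\ge|y|^2$ on the support of $J$. Thus \eqref{ulower} holds in these cases too.

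To pass from $u$ to $f$, we use the gauge $w'(s)=w(s)(\frac sr\vee\frac rs)$. It has $K_{w'}\le2K_w$ and $a=O(1/r)$. By \eqref{ulower}, $[u]_{w'}\gtrsim1$, so the second inequality of \eqref{two} gives $[f]_{w'}\gtrsim1$ for large $r$. Hence there is an $x$ with $|f(x)|\gtrsim w'(\jb x)$. Part (i) forces $\jb x\asymp r$, so $f^*(c'r)\gtrsim w(r)$ for some $c'>0$ and all large $r$. Since $w$ is a gauge and $f^*$ is nonincreasing, \eqref{lower} follows.
\end{proof}

\subsubsection{Higher-order terms}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $n=2\lceil\rho/2\rceil$, so that $\rho\le n<2+\rho$. The moments of $F\one_{|x|>L}$ up to order $n$ tend to zero as $L\to\infty$. The monomials of degree at most $n$ are linearly independent on $\{-n,\dots,n\}^d$, so there are functions $A_L$ supported in this cube which have these same moments and tend to zero. By averaging we can take $A_L$ symmetric. Let $A=F\one_{|x|\le L}+A_L$. Then $A$ has the moments of $F$ up to order $n$, and
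\[
|\hat E(k)|\le\tfrac12|k|^2\sum_x|x|^2|E(x)|\le\tfrac12K_2|k|^2
\]
if $L$ is large. For such an $L$, $A$ is a reference kernel, and by \eqref{gen} the difference $G-S$ is within the error term of \eqref{exp}.

The function $\hat A$ is analytic and even, with leading term $\kappa|k|^2/2d$. Expansion of its reciprocal in a geometric series gives functions $b_j$, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $2j-2$, such that
\[
\Big|\nabla^\alpha\Big(\frac1{\hat A}-\varphi\sum_{j<n/2}b_j\Big)(k)\Big|\lesssim|k|^{n-2-|\alpha|}\qquad\text{for all }\alpha.
\]
By Lemma~\ref{lem:kernel}, this remainder contributes $O(|x|^{-(d-2+n)})$ to $S(x)$. The inverse Fourier transform of $b_j$ on $\R^d$ is homogeneous of degree $-(d-2+2j)$ and smooth away from the origin \cite[Proposition~2.4.8]{Graf14}. The transform of $(1-\varphi)b_j$ decays faster than any power, because its derivatives of high order are integrable. This proves \eqref{exp} for $g=\delta$.

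To compute the first two terms, note that $b_0=2d/(\kappa|k|^2)$, which gives $U_0=a_d/\kappa$. If $\rho>2$, the quartic part of $\hat A$ is $\frac1{24}\sum_yF(y)(k\cdot y)^4=-\frac\tau{24}P(k)+\mathrm{const}\,|k|^4$, so
\[
b_1(k)=\frac{d^2\tau}{6\kappa^2}\frac{P(k)}{|k|^4}+\mathrm{const}.
\]
Away from the origin, the inverse transform of $P(k)/|k|^4$ is $\pi^{-d/2}\Gamma(\frac d2+2)P(x)/|x|^{d+4}$, by \cite[Chapter~III, Theorem~5]{Stein70}. Since $\pi^{-d/2}\Gamma(\frac d2+2)=\frac14(d^2-4)a_d$, we obtain the stated $U_1$.

For general $g$, write $H(x)=\sum_yg(y)G(x-y)$ and $r=|x|$. The terms with $|y|>r/2$ contribute $O(r^{-(d-2+\rho)})$. For $|y|\le r/2$, we insert the expansion of $G(x-y)$ and Taylor expand its $j$th term in $y$ to order $n-1-2j$. The Taylor remainders contribute $O(r^{-(d-2+n)}\sum_{|y|\le r/2}|y|^n|g(y)|)$, which is within the error term. The odd orders vanish by symmetry. Each even order is less than $\rho$, so its sum over $y$ extends to $\Z^d$ at a cost $O(r^{-(d-2+\rho)})$. This gives \eqref{exp}. The second-order term for $j=0$ is a multiple of $\Delta|x|^{2-d}=0$, so $U_0$ and $U_1$ are simply multiplied by $\hat g(0)$.
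\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}\label{sec:inv}

The main ingredient is the following product inequality. Its right side involves the tails of the potentials $S*h_i$, but only the $\ell^1$ norms of the $h_i$ themselves.

\begin{lemma}\label{lem:prod}
Let $A$ be a reference kernel, let $h_1,h_2\in\ell^1$, and let $\chi_R(x)=\varphi(x/R)$. For $R\ge\frac18$,
\begin{equation}\label{comm}
\norm{A*(\chi_R\cdot(S*h_1))}_1\lesssim\norm{h_1}_1,
\end{equation}
and for $r\ge1$,
\begin{equation}\label{prod}
(S*h_1*h_2)^*(r)\lesssim\norm{h_1}_1(S*h_2)^*(\tfrac r8)+\norm{h_2}_1(S*h_1)^*(\tfrac r8)+r^4A^*(\tfrac r2)\norm{h_1}_1\norm{h_2}_1 .
\end{equation}
\end{lemma}

We combine the lemma with Newman's proof of Wiener's theorem \cite{Newm75} and with Brandenburg's method for passing from a product inequality to an inversion theorem \cite{Bran75}; see \cite{GK13} for quantitative versions of the latter.

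\begin{proof}[Proof of Proposition~\ref{prop:inv} assuming Lemma~\ref{lem:prod}]
Since $h\in\ell^1$, we have $1-\hat h=\hat F/\hat A$ and $u=S*h$. For $e\in\ell^1$, let $\norm e_w=[S*e]_w+a\norm e_1$. By \eqref{prod}, and by the bound $|(S*h_1*h_2)(0)|\le\norm{h_1}_1\norm{S*h_2}_\infty$ at the origin,
\begin{equation}\label{tame}
\norm{h_1*h_2}_w\lesssim\norm{h_1}_1\norm{h_2}_w+\norm{h_2}_1\norm{h_1}_w.
\end{equation}

\smallskip\noindent\emph{Inversion in $\ell^1$.} Let $N$ bound the $\ell^1$ norm on the given compact set, and put
\[
\eps=\frac c{(1+N)^2}\le1,\qquad T=(1-\eps)\delta+\eps h.
\]
Then $|\hat T|^2\le1-2\eps c+\eps^2(1+N)^2=1-\eps c$. Let $\theta_0=\sqrt{1-\eps c}\vee(1-\eps)$, $\eta=(1-\theta_0)/4$, and $\theta=\theta_0+3\eta<1$. By compactness we can write $T=T_1+T_2$, with $T_1$ supported in a fixed cube $[-L,L]^d$ and $\norm{T_2}_1\le\eta$. The Cauchy--Schwarz inequality and Parseval's identity give $\norm{T_1^{*j}}_1\le(2jL+1)^{d/2}(\theta_0+\eta)^j$. By the binomial theorem,
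\[
\norm{T^{*j}}_1\le(2jL+1)^{d/2}(\theta_0+2\eta)^j\lesssim\theta^j.
\]
Let $h^{(j)}=T^{*j}-(1-\eps)^j\delta$, so that $\norm{h^{(j)}}_1\lesssim\theta^j$, and let $\tilde h=\eps\sum_{j\ge1}h^{(j)}$. Then $\delta+\tilde h=\eps\sum_{j\ge0}T^{*j}$ is the convolution inverse of $\delta-h$. Its Fourier transform is $\hat A/\hat F$, and therefore $f=S*\tilde h$.

\smallskip\noindent\emph{From $u$ to $f$.} We may assume that $[u]_w<\infty$. Let $c_j=\theta^{-j}\norm{h^{(j)}}_w$. From \eqref{tame} and the identity
\[
h^{(i+j)}=(1-\eps)^ih^{(j)}+(1-\eps)^jh^{(i)}+h^{(i)}*h^{(j)},
\]
we get $c_{i+j}\le K(c_i+c_j)$ with a constant $K\ge1$. By induction, $\max_{j\le2^l}c_j\le(2K)^lc_1$. So $c_j$ grows at most polynomially, and
\[
\norm{\tilde h}_w\le\eps\sum_{j\ge1}\theta^jc_j\lesssim\norm h_w.
\]
This proves the first inequality of \eqref{two}. If $u=o(w)$ and $r^4A^*(r/2)=o(w(r))$, then \eqref{prod} and induction give $S*h^{(j)}=o(w)$ for each $j$. The series for $f$ converges in the norm $[\,\cdot\,]_w$, so $f=o(w)$.

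\smallskip\noindent\emph{From $f$ to $u$.} The Fourier transform of $\delta+\tilde h$ is $1/(1-\hat h)$, whose real part is at least $\eps$. The functions $h$ in the given compact set with $\Re(1-\hat h)\ge c$ form a compact set, and inversion in $\ell^1$ is continuous, so $-\tilde h$ also lies in a fixed compact set. We can therefore repeat the argument with $-\tilde h$ in place of $h$. This replaces $\tilde h$ by $-h$, and interchanges the roles of $u$ and $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
By linearity it suffices to prove \eqref{comm} for $h_1=\delta_z$, uniformly in $z$. Write $\chi=\chi_R$ and $S_z=S(\cdot-z)$. Since $A*S_z=\delta_z$ and $\sum_yyA(y)=0$,
\begin{align*}
(A*(\chi S_z))(x)=\chi(x)\delta_z(x)
&+\sum_yA(y)\big(\chi(x-y)-\chi(x)\big)\big(S_z(x-y)-S_z(x)\big)\\
&+\sum_yA(y)\big(\chi(x-y)-\chi(x)+y\cdot\nabla\chi(x)\big)S_z(x).
\end{align*}
Fix $y$. Both summands vanish unless $x$ lies in one of two balls of radius $2R$, centred at $0$ and $y$. By \eqref{Sbd}, the sum of $|S_z(x)|$ over these balls is $O(R^2)$, and the sum of
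\[
|S_z(x-y)-S_z(x)|\le|y|\int_0^1|\nabla S(x-z-sy)|\,ds
\]
is $O(|y|R)$. The factors involving $\chi$ are $O(|y|/R)$ in the first sum and $O(|y|^2/R^2)$ in the second. Hence $\norm{A*(\chi S_z)}_1\lesssim1+\sum_y|y|^2|A(y)|$, which proves \eqref{comm}.

For \eqref{prod}, let $u_i=S*h_i$ and $\chi=\chi_{r/8}$. Since $h_1=A*u_1$,
\[
S*h_1*h_2=h_1*\big((1-\chi)u_2\big)+\big((1-\chi)u_1\big)*\big(A*(\chi u_2)\big)+A*(\chi u_1)*(\chi u_2).
\]
In each convolution one factor is bounded and the others are summable, so the rearrangement is valid. The first term is at most $\norm{h_1}_1u_2^*(r/8)$ in absolute value. The second is $O(\norm{h_2}_1u_1^*(r/8))$ by \eqref{comm}. Finally, $(\chi u_1)*(\chi u_2)$ is supported in $\{|z|\le r/2\}$ and has $\ell^1$ norm $O(r^4\norm{h_1}_1\norm{h_2}_1)$ by \eqref{ball}. At points $|x|\ge r$, this bounds the third term as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:l1} and Proposition~\ref{prop:u}}\label{sec:linear}

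\begin{proof}[Proof of Lemma~\ref{lem:l1}]
Let $T_x(y)$ be the Taylor polynomial of degree two of $y\mapsto S(x-y)$ at $y=0$. Then
\[
(S*e)(x)=\sum_{y\ne0}e(y)\big(S(x-y)-T_x(y)\big).
\]
Fix $y\ne0$. If $|x|>R\vee2|y|$, the bracket is $O(|y|^3|x|^{-d-1})$ by \eqref{Sbd}, and these $x$ contribute $O(|y|^3/(R\vee|y|))$. If $R<|x|\le2|y|$, then $|T_x(y)|\lesssim|y|^2|x|^{-d}$. Such $x$ exist only when $2|y|>R$, and by \eqref{ball} they contribute $O(|y|^2\log(4|y|/R))$. Both contributions are $O(|y|^2(|y|/R)^\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:u}]
Let $\psi(k)=\varphi(rk)$ if $mr\le1$, and let $\psi=0$ otherwise. Define $B_r$ by $\hat B_r=(1-\psi)/\hat A^2$. In both cases $|\nabla^\alpha\hat B_r(k)|\lesssim(t+|k|)^{-4-|\alpha|}$. Lemma~\ref{lem:kernel} gives the two stated bounds on $B_r$, and also
\begin{equation}\label{Bder}
|\nabla^\beta B_r(z)|\lesssim t^{-4}r^{-d-|\beta|}\qquad(|z|\ge r/2).
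\end{equation}

The function $u-B_r*E$ is the inverse Fourier transform of $\psi\hat E/\hat A^2$. It vanishes unless $mr\le1$, and then $t\asymp r^{-1}$. In the sum defining $\hat E(k)$, we subtract from $e^{ik\cdot y}$ (or from $\cos(k\cdot y)$, when $p=n+2$) its Taylor polynomial of degree $n$. For $|k|\le2/r$ this gives
\[
|\hat E(k)|\lesssim\sum_y|E(y)|\big((|k||y|)^p\wedge(|k||y|)^n\big)\lesssim r^2|k|^2\Mcal(r).
\]
By the infrared bound for $A$,
\[
|u(x)-(B_r*E)(x)|\lesssim r^2\Mcal(r)\int_{|k|\le2/r}\frac{dk}{|k|^2}\lesssim t^{-4}r^{-d}\Mcal(r).
\]

Now let $T_x(y)$ be the Taylor polynomial of degree $n$ of $y\mapsto B_r(x-y)$. Then
\[
(B_r*E)(x)=\sum_yE(y)\big(B_r(x-y)-T_x(y)\big).
\]
For $|y|<r/2$, the bracket is $O(t^{-4}r^{-d}(|y|/r)^{n+1})$ by \eqref{Bder}. When $E$ is symmetric and $n$ is even, the Taylor term of degree $n+1$ cancels between $y$ and $-y$, so the exponent $n+1$ can be replaced by $n+2$. For $|y|\ge r/2$, we have $|T_x(y)|\lesssim t^{-4}r^{-d}(|y|/r)^n$, and $B_r(x-y)$ obeys the same bound unless $|x-y|\le r/2$. All these contributions sum to $O(t^{-4}r^{-d}\Mcal(r))$. What remains is the sum over $z=x-y$ in \eqref{ulocal}.
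\end{proof}

\section{Proof of the criterion for Gaussian decay}

Without symmetry, a finitely supported reference kernel need not give a summable $h$. We use instead a reference kernel in which each long jump of $F$ is smoothed on its own scale.

\begin{lemma}\label{lem:ref}
Let $F$ satisfy Assumption~\ref{ass} with $m=0$. There is a reference kernel $A$, with the same moments as $F$ up to order two, such that $h\in\ell^1$, $|\hat h|\le\frac12$, and, as $|x|\to\infty$,
\[
A(x)=o(|x|^{-(d+2)}),\qquad S(x)\sim\Phi(x).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:crit} and Corollary~\ref{cor:rw}}

\begin{proof}[Proof of Theorem~\ref{thm:crit} assuming Lemma~\ref{lem:ref}]
Take $A$ from Lemma~\ref{lem:ref} and let $w(r)=r^{2-d}$. Then $r^4A^*(r/2)=o(w(r))$. By Proposition~\ref{prop:inv} and $S\sim\Phi$, we have $G\sim\Phi$ if and only if $u=o(w)$, and $G=O(w)$ if and only if $u=O(w)$. It remains to compare $u$ with $V$. Let $r=|x|$ be large.

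\smallskip\noindent\emph{Sufficiency.} Apply Proposition~\ref{prop:u} with $n=2$ and $p=3$. Dominated convergence gives $\Mcal(r)=o(r^{-2})$. The contribution of $A$ to the sum over $z$ in \eqref{ulocal} is $O(r^4A^*(r/2))$. Therefore
\[
|u(x)|\lesssim V(x)+o(r^{2-d}).
\]

\smallskip\noindent\emph{Necessity.} Suppose that $F$ does not change sign outside a finite set. It suffices to prove that
\begin{equation}\label{nec}
V(x)\lesssim u^*(r/64)+o(r^{2-d}).
\end{equation}
Since $S\sim\Phi$, the set $Z=\{S\le0\}$ is finite. The sum of $S$ over a ball of radius $\ell$ which meets $Z$ is at least $c\ell^2-O(1)$. For a fixed large $\ell$, the function $S'=S*\one_{|\cdot|\le\ell}$ is therefore positive everywhere, and so $S'(z)\asymp\jb z^{2-d}$.

Let $R=r/200$, $v=\chi_RS'$, $\zeta=v*v$, and $h'=A*v$. Then $\norm{h'}_1\lesssim1$ by \eqref{comm}, and $S*h'=v$ vanishes on $\{|z|\ge r/64\}$. Since $E=A*h$, we have $\zeta*E=S*h'*h'*h$. Two applications of \eqref{prod} give
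\[
|(\zeta*E)(x)|\lesssim u^*(r/64)+r^4A^*(r/16).
\]
The function $\zeta$ is nonnegative, is supported in $\{|z|\le r/50\}$, and has $\norm\zeta_1\lesssim r^4$. Thus $|(\zeta*A)(x)|\lesssim r^4A^*(r/2)$. By the sign condition,
\begin{equation}\label{zetaF}
\sum_z\zeta(z)|F(x-z)|=|(\zeta*F)(x)|\lesssim u^*(r/64)+o(r^{2-d}).
\end{equation}
If $\jb z\le R/8$ and $2\jb z\le|y|\le R/2$, then $\chi_R(y)=\chi_R(z-y)=1$ and $|z-y|\le\frac32|y|$. Hence
\[
\zeta(z)\gtrsim\sum_{2\jb z\le|y|\le R/2}|y|^{4-2d}\gtrsim W_r(z)\qquad(\jb z\le R/8).
\]
The other terms of \eqref{V} have $W_r(z)\lesssim r^{4-d}$, so they contribute $O(r^{4-d}\sum_{|y|\ge r/2}|F(y)|)=o(r^{2-d})$. With \eqref{zetaF}, this proves \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rw}]
Finitely many points of the support of $J$ generate $\Z^d$. Their contribution to $\Re\hat F(k)=\sum_yJ(y)(1-\cos(k\cdot y))$ vanishes only at $k=0$ and has a nondegenerate minimum there, so \eqref{IR} holds. Letting $s\uparrow1$ in the Fourier representation of $\sum_js^jJ^{*j}$ shows that $\sum_jJ^{*j}$ equals \eqref{G}. In view of Theorem~\ref{thm:crit}, it remains to show that $J$ has finite variance and mean zero whenever $G(x)\gtrsim|x|^{2-d}$ for large $|x|$.

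Let $\psi$ be the convolution on $\R^d$ of $\varphi$ with itself. Its inverse Fourier transform $\check\psi$ is nonnegative, and is positive at the origin. Since $G\ge0$, for large $r$ we have
\begin{equation}\label{test}
\int_{\R^d}\frac{\psi(\xi)}{r^2\hat F(\xi/r)}\frac{d\xi}{(2\pi)^d}=r^{-2}\sum_xG(x)\check\psi(x/r)\gtrsim1.
\end{equation}
If $\sum_y|y|^2J(y)=\infty$, then $\sum_y(\xi\cdot y)^2J(y)=\infty$ for all $\xi$ outside a proper subspace, and Fatou's lemma gives $r^2\Re\hat F(\xi/r)\to\infty$ for these $\xi$. If the variance is finite and the mean is nonzero, then $r^2|\hat F(\xi/r)|\to\infty$ for all $\xi$ not orthogonal to the mean. In either case, \eqref{IR} and dominated convergence contradict \eqref{test}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ref}}

\begin{proof}
For $y\ne0$, define a real function $q_y$ on $\Z^d$ by
\[
\hat q_y(k)=\varphi(|y|k)\big(1+ik\cdot y-\tfrac12(k\cdot y)^2\big).
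\]
As functions of $|y|k$, the right sides are supported in a fixed ball and have uniformly bounded derivatives of each order. Hence, for every $N$,
\begin{equation}\label{q}
|q_y(x)|\lesssim|y|^{-d}(1+|x|/|y|)^{-N}.
\end{equation}
The moments of $e_y=\delta_y-q_y$ vanish up to order two, and $\sum_x|x|^j|e_y(x)|\lesssim|y|^j$ for $0\le j\le3$. Set
\[
A=F\one_{|\cdot|\le L}+\sum_{|y|>L}F(y)q_y,\qquad\text{so that}\qquad E=-\sum_{|y|>L}F(y)e_y.
\]
Then $\sum_x|x|^2|E(x)|\lesssim\sum_{|y|>L}|y|^2|F(y)|$, and the moments of $E$ vanish up to order two. Fix $L$ so large that $|\hat E(k)|\le\frac13K_2|k|^2$. Then $A$ satisfies Assumption~\ref{ass} with constant $\frac23K_2$, and $|\hat E/\hat A|\le\frac12$.

Away from $k=0$, the sum defining $\hat A$ is locally finite, so $\hat A$ is smooth there. Because the moments of $F$ of orders zero and one vanish,
\[
\hat A(k)=\sum_{|y|\le L}F(y)\big(e^{ik\cdot y}-1-ik\cdot y\big)+\sum_{|y|>L}F(y)\big(\hat q_y(k)-1-ik\cdot y\big).
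\]
The finite sum satisfies \eqref{symbol}. The bracket in the second sum equals $-\frac12(k\cdot y)^2$ for $|y||k|\le1$, and equals $-1-ik\cdot y$ for $|y||k|\ge2$. By scaling, its derivative of order $\alpha$ is $O(|y|^2|k|^{2-|\alpha|})$ for all $k\ne0$. Thus $A$ is a reference kernel.

By \eqref{ball} and Lemma~\ref{lem:l1}, with $R=|y|$ and $\eta=1$, we have $\norm{S*e_y}_1\lesssim|y|^2$. So $h\in\ell^1$. By \eqref{q}, $|x|^{d+2}|q_y(x)|$ is $O(|y|^2)$ and tends to zero as $|x|\to\infty$ for each $y$. Dominated convergence gives $A(x)=o(|x|^{-(d+2)})$.

Finally, write $x=r\omega$ with $|\omega|=1$, and let $1\le M\le r$. We apply Lemma~\ref{lem:kernel}(ii), with $s=-2$ and $t=M/r$, to $(1-\varphi(rk/M))/\hat A(k)$. This gives
\[
r^{d-2}S(x)=\int_{\R^d}\frac{\varphi(\xi/M)e^{-i\xi\cdot\omega}}{r^2\hat A(\xi/r)}\frac{d\xi}{(2\pi)^d}+O(M^{-2}).
\]
As $r\to\infty$, $r^2\hat A(\xi/r)\to\frac12\xi\cdot\Lambda\xi$. By dominated convergence the integral tends, uniformly in $\omega$, to $\int_{\R^d}\Phi(\omega-z)M^d\check\varphi(Mz)\,dz$. Since $\check\varphi$ is a Schwartz function with integral one, this tends to $\Phi(\omega)$ as $M\to\infty$, again uniformly in $\omega$. Therefore $S\sim\Phi$.
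\end{proof}

\appendix
\section{Kernel estimates}

We record the standard dyadic estimate used above.

\begin{lemma}\label{lem:kernel}
Let $0\le t\le t_0$ and $s\in\R$, with $s>-d$ if $t=0$. Let $b$ be smooth on $\T^d$ (except possibly at $0$ when $t=0$), with $|\nabla^\alpha b(k)|\le c_\alpha(t+|k|)^{s-|\alpha|}$ for all $\alpha$. Then the inverse Fourier transform $\check b$ has a smooth extension to $\R^d$ with the following properties, where the constants depend only on $d,s,t_0,\beta$ and the $c_\alpha$.

\emph{(i)} If $s>-d$, then $|\nabla^\beta\check b(z)|\lesssim\jb z^{-d-s-|\beta|}$.

\emph{(ii)} If $t>0$ and $s<0$, then $\sum_{z\in\Z^d}|\check b(z)|\lesssim t^s$ and $|\nabla^\beta\check b(z)|\lesssim t^s|z|^{-d-|\beta|}$.

\emph{(iii)} If $s=-4$ and $t=1/r$ with $r\ge2$, then $|\check b(z)|\lesssim W_r(z)$ for $|z|\le r/2$.
\end{lemma}

\begin{proof}
Choose a smooth $\vartheta$, supported in $(-\frac{3\pi}2,\frac{3\pi}2)^d$, whose translates by $2\pi\Z^d$ sum to one. With $b$ regarded as a periodic function, the extension is
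\[
\check b(z)=\int_{\R^d}\vartheta(k)b(k)e^{-ik\cdot z}\frac{dk}{(2\pi)^d}.
\]
Let $R$ range over $1,2,4,\dots$, and let $R_*$ be the largest such number not exceeding $2\vee t^{-1}$. Insert the partition of unity
\[
1=\big(1-\varphi(2k)\big)+\sum_{2\le R<R_*}\big(\varphi(Rk)-\varphi(2Rk)\big)+\varphi(R_*k),
\]
whose first and last terms we label by $R=1$ and $R=R_*$. If $t=0$, we take $R_*=\infty$ and omit the last term. The piece of $\vartheta b$ with label $R$ is supported in a set of volume $O(R^{-d})$ on which $t+|k|\asymp R^{-1}$. After multiplication by $k^\beta$, its derivatives of order $\alpha$ are $O(R^{|\alpha|-s-|\beta|})$. Integration by parts gives, for every $N$,
\begin{equation}\label{dyadic}
|\nabla^\beta\check b(z)|\lesssim\sum_{R\le R_*}R^{-d-s-|\beta|}(1+|z|/R)^{-N}.
\end{equation}
For (i) and (iii), take $N$ large and split the sum at $R=\jb z$. For the first bound of (ii), take $N=d+1$ and sum over $z$. For the second, take $N=d+|\beta|$. Both bounds then follow from $\sum_{R\le R_*}R^{-s}\lesssim t^s$.
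\end{proof}

\end{document}
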